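\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1.}\ }{\hfill$\bullet$\par\medskip}

\title{\bf Fisher-KPP fronts with fractional diffusion and arbitrary initial data: gradient estimates and a criterion for symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roquejoffre and Tarfulea proved that exponentially decaying data for the fractional Fisher-KPP equation produce level sets which, once rescaled, converge exponentially fast to spheres. We find a necessary and sufficient condition on the datum for this conclusion, and another one for convergence without a rate. Both come from an asymptotic formula that holds for every initial datum, in the whole space, with a relative error $O(1/t)$ independent of the datum. The formula rests on decay estimates for the derivatives and the fractional Laplacian of the solution, which are also independent of the datum.
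\end{abstract}

\section{Introduction}

We determine which initial data lead to round, exponentially expanding fronts in the equation
\begin{equation}\label{FKPP}
\partial_tu+\Lambda^\alpha u=f(u),\qquad x\in\RR^d,\ t>0.
\end{equation}
Here $d\ge1$, $0<\alpha<2$, and, with $p=d+\alpha$,
$$
\Lambda^\alpha u(x)=(-\Delta)^{\alpha/2}u(x)=c_{d,\alpha}\,{\rm p.v.}\!\int\frac{u(x)-u(y)}{|x-y|^{p}}\,dy .
$$
The reaction $f\in C^2([0,1])$ satisfies the KPP conditions
$$
f(0)=f(1)=0,\qquad f'(1)<0,\qquad f(s)>0\ \hbox{ and }\ f'(s)\le f(s)/s\quad\hbox{for }0<s<1 .
$$
We put $\kappa=f'(0)$ and $\lambda=\kappa/p$. A \emph{datum} is any measurable $u_0:\RR^d\to[0,1]$ that is not almost everywhere zero, and $u$ is the corresponding mild solution. We write $P_t=e^{-t\Lambda^\alpha}$, and $\rho_t$ for the kernel of $P_t$.

For $u_0=O(|x|^{-p})$, Cabr\'e and Roquejoffre \cite{CR} found that the front lies at distance $e^{(\lambda+o(1))t}$ from the origin. Cabr\'e, Coulon and Roquejoffre \cite{CCR} then confined the front of a localized datum between two multiples of $e^{\lambda t}$. Let us say that the level $h\in(0,1)$ \emph{symmetrizes} if there are $q_h>0$ and $\e(t)\to0$ such that, for large $t$,
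\begin{equation}\label{sym}
u(x,t)>h\ \hbox{ if }|x|<q_he^{\lambda t}(1-\e(t)),\qquad
u(x,t)<h\ \hbox{ if }|x|>q_he^{\lambda t}(1+\e(t)).
\end{equation}
It symmetrizes \emph{exponentially} if one can take $\e(t)=O(e^{-\delta t})$ for some $\delta>0$. Our starting point is the main result of Roquejoffre and Tarfulea.

\begin{theorem}[\cite{RT}]\label{tRT}
If $u_0$ is continuous and decays exponentially at infinity, every level symmetrizes exponentially.
\end{theorem}

\noindent Our condition $f'(1)<0$ is also used there, in Section 3.2. The authors of \cite{RT} expect that a decay faster than $|x|^{-p}$ by a small power suffices, and they point out that other phenomena appear at the rate $|x|^{-p}$. We settle this question on the data completely. Their other question, which we do not treat, concerns unscaled level sets and the theorem of Jones \cite{J}; see \cite[Remark 1.7]{CR}.

Earlier work on other data deals with special classes. Exponential spreading rates are obtained in \cite{CR} for monotone data on the line, and by Felmer and Yangari \cite{FY} for slowly decaying data. On the line, Ren, Song and Zhang \cite{RSZ} find the limit law of the rightmost particle of a branching stable process, which corresponds to a step datum. Hu \cite{Hu} locates the front up to a constant factor for heavy-tailed convolution operators and compactly supported data.

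The proof of Theorem \ref{tRT} goes through the bound $|\nabla u|\le Ce^{-\delta t}u$, which depends on the decay of $u_0$. Our first result is a substitute that requires nothing of $u_0$.

\begin{theorem}\label{tgrad}
There is $C=C(d,\alpha,f)$ such that, for every datum and all $t\ge1$,
\begin{equation}\label{grad}
|\nabla u|\le Ct^{-1/\alpha}u,\qquad |\nabla^2u|\le Ct^{-2/\alpha}u,\qquad |\Lambda^\alpha u|\le Ct^{-1}u,
\end{equation}
\begin{equation}\label{harn}
P_t[u(\cdot,t)]\le Cu(\cdot,t),\qquad u(y,t)\le C\big(1+t^{-1/\alpha}|x-y|\big)^pu(x,t).
\end{equation}
\end{theorem}

\noindent For related inequalities when $f=0$, see \cite{BSV,WZ}. By \eqref{grad}, each function $u(x,\cdot)$ nearly solves $\dot u=f(u)$. This reduction to an ODE is an idea of \cite{CCR,MM,RT}. The solutions of the ODE are the functions $\Phi(We^{\kappa t})$, $W>0$, where
$$
\Psi(h)=h\exp\int_0^h\Big(\frac\kappa{f(s)}-\frac1s\Big)ds,\qquad \Phi=\Psi^{-1}:[0,\infty)\to[0,1).
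$$
However, $1/t$ is not integrable, so \eqref{grad} does not identify the amplitude $W$. To describe it, set $V=\kappa-f(u)/u\ge0$. Let $Q(x,t;y)$ solve $(\partial_t+\Lambda^\alpha+V)Q=0$ with $Q(\cdot,0;y)=\delta_y$, and put
$$
m(y)=\int_0^\infty\!\!\int Q(x,t;y)\,dx\,dt,\qquad \sigma(y)=1+\frac1\kappa\log\frac1{P_1u_0(y)} .
$$
Thus $m(y)$ is the mean lifetime of a stable particle that starts at $y$ and is killed at rate $V$. It depends on the solution, whereas $\sigma$ is explicit.

\begin{theorem}\label{tform}
There is $C=C(d,\alpha,f)$ such that, for every datum, all $x\in\RR^d$ and all $t\ge1$,
\begin{equation}\label{form}
\Big|\log\frac{u(x,t)}{\Phi(e^{\kappa t}W(x,t))}\Big|\le\frac Ct,\qquad\hbox{where}\quad
W(\cdot,t)=P_t\Big[u_0\min\Big(1,\frac mt\Big)\Big].
\end{equation}
Moreover
\begin{equation}\label{msigma}
m\ge1/\kappa,\qquad |m-\sigma|\le C\log(1+\sigma).
\end{equation}
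\end{theorem}

\noindent In particular, $u$ is comparable to the explicit function $\min\{1,e^{\kappa t}P_t[u_0\min(1,\sigma/t)]\}$ for $t\ge1$, with constants independent of $u_0$. If $u_0$ tends to $0$ at infinity, $W$ has an equivalent that is explicit except for one real number. As estimates uniform in the datum, \eqref{grad} and \eqref{form} have optimal powers of $t$. These last two facts are proved at the end of Section 5.

We can now state the main result.

\begin{theorem}\label{tmain}
Let $u_0$ be any datum, and set $v_0(x)=|x|^{d+\alpha}u_0(x)$ and $R_x=(\log|x|)^{1/\alpha}$.
\begin{itemize}
\item[(i)] Some level symmetrizes if and only if all levels do, if and only if there is $\ell\in[0,\infty)$ such that
\begin{equation}\label{C1}
\lim_{|x|\to\infty}\frac1{|B(x,rR_x)|}\int_{B(x,rR_x)}v_0=\ell\qquad\hbox{for every }r>0 .
\end{equation}
In that case
\begin{equation}\label{qh}
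q_h=\Big(\frac{k+\ell}{\Psi(h)}\Big)^{1/p},\qquad
k=c_{d,\alpha}\int_0^\infty e^{-\kappa t}\int u(x,t)\,dx\,dt\in(0,\infty).
\end{equation}
\item[(ii)] Some level symmetrizes exponentially if and only if all levels do, if and only if there are $\ell\in[0,\infty)$, $\delta>0$ and a Schwartz function $\varphi$ with $\int\varphi=1$ such that
\begin{equation}\label{C2}
\varphi*v_0(x)=\ell+O(|x|^{-\delta})\qquad\hbox{as }|x|\to\infty .
\end{equation}
\end{itemize}
\end{theorem}

\noindent Here are some examples, in which $v_0$ is prescribed for large $|x|$ only.
\begin{itemize}
\item The conclusion of Theorem \ref{tRT} holds if $u_0=O(|x|^{-p-\e})$, as expected in \cite{RT}. It also holds for some data of critical size that are far from radial, such as $v_0=1+\cos x_1$.
\item If $u_0=o(|x|^{-p})$, all levels symmetrize. For $v_0=1/\log|x|$ they do not do so exponentially.
\item If $v_0=a(x/|x|)$ with $a$ continuous and nonconstant, no level symmetrizes.
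\item For $v_0=\sum_nn^\gamma{\bf 1}_{B(2^ne_1,1)}$, the levels symmetrize exactly when $\gamma<d/\alpha$. So the bound $u_0=O(|x|^{-p})$ is neither sufficient nor necessary.
\end{itemize}

Section 2 contains the linear tools. Theorem \ref{tgrad} is proved in Sections 3 and 4, Theorem \ref{tform} in Section 5, and Theorem \ref{tmain} in Section 6.

\section{Preliminary material}

Until Section 6, the positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d,\alpha,f$. We write $\LL=\partial_t+\Lambda^\alpha$ and $u(t)=u(\cdot,t)$, and $P_s$ always acts on the space variable. From $f\Psi'=\kappa\Psi$ and $f(s)\le\kappa s$ we get
$$
\Psi(h)\ge h,\qquad \Psi'(h)=1+O(h)\ \hbox{ as }h\to0,\qquad \Phi(a)\asymp\min(1,a),\qquad a\Phi'(a)\le\Phi(a).
$$
We also have $f'\le\kappa$ and $0\le V\le\min(\kappa,Cu)$.

\subsection{Heat kernel}

The following estimates are classical \cite{BG,Ko}. Those on the derivatives follow from the first one, from scaling, and from the identity $\nabla\rho_t(x)=-2\pi x\rho_t^{(d+2)}(|x|)$, where $\rho_t^{(d+2)}$ is the kernel in dimension $d+2$; see \cite{BJ}.

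\begin{proposition}
For $t>0$ and $j=1,2$,
\begin{equation}\label{K1}
\rho_t(x)\asymp\frac t{(t^{1/\alpha}+|x|)^p},\qquad
|\nabla^j\rho_t(x)|\le\frac{C\rho_t(x)}{(t^{1/\alpha}+|x|)^j},\qquad |\partial_t\rho_t|\le\frac Ct\rho_t,
\end{equation}
\begin{equation}\label{K2}
\rho_t(x)=c_{d,\alpha}\,t|x|^{-p}\big(1+O(t|x|^{-\alpha})\big)\qquad\hbox{for }|x|\ge t^{1/\alpha}.
\end{equation}
\end{proposition}
In particular, for $0<s\le t$,
\begin{equation}\label{K3}
c\,\frac st\,\rho_t\le\rho_s\le C\Big(\frac ts\Big)^{d/\alpha}\rho_t,\qquad
\rho_t(x+y)\le C(1+t^{-1/\alpha}|y|)^p\rho_t(x).
\end{equation}

The next lemma serves only for Theorem \ref{tmain}(ii). Fix a real Schwartz function $\chi$ with $\hat\chi=1$ on $B(0,1)$ and $\hat\chi=0$ outside $B(0,2)$, and let $\chi_r(x)=r^d\chi(rx)$.

\begin{lemma}\label{lfreq}
For $r,s>0$ and bounded $g$,
$$
\|\chi_r*g\|_\infty\le Ce^{Cr^\alpha s}\|P_sg\|_\infty,\qquad
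\|P_sg-\chi_r*P_sg\|_\infty\le Ce^{-r^\alpha s/2}\|g\|_\infty .
$$
For fixed $r$, each Schwartz seminorm of $\rho_s-\chi_r*\rho_s$ decays exponentially as $s\to\infty$.
\end{lemma}

\begin{pf}
By scaling we may take $r=1$. The function $\psi=\Lambda^\alpha\chi_2$ is integrable, and $\hat\chi e^{s|\xi|^\alpha}=\hat\chi e^{s\hat\psi}$. Expanding the exponential, we see that this is the Fourier transform of a function of $L^1$ norm at most $\|\chi\|_1e^{s\|\psi\|_1}$. This gives the first inequality. For $s\ge1$, each Schwartz seminorm of $(1-\hat\chi)e^{-s|\xi|^\alpha}$ is at most a constant times $e^{-s/2}$. This gives the remaining claims, the second inequality being trivial for $s\le1$.
\end{pf}

\subsection{Regularity and comparison over a unit time}

Since $0\le f(u)\le\kappa u$,
\begin{equation}\label{sand}
P_su(t)\le u(t+s)\le e^{\kappa s}P_su(t)\qquad(s,t\ge0).
\end{equation}

\begin{lemma}\label{lshort}
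For $t\ge1$ we have $|\nabla u|+|\nabla^2u|\le Cu$, and $u(t+s)\asymp P_su(t)\asymp u(t)$ for $0\le s\le2$.
\end{lemma}

\begin{pf}
By \eqref{sand} and \eqref{K3}, the last three functions are all comparable to $P_1u(t-1)$.

Extend $f$ to a function in $C^2_c(\RR)$, and consider the Picard iterates $u^0=0$ and $u^{i+1}(t)=P_tu_0+\int_0^tP_{t-s}f(u^i(s))ds$. Suppose that, for some $A\ge1$,
$$
|\nabla^ju^i(t)|\le At^{-j/\alpha}P_tu_0\qquad(j=0,1,2,\quad 0<t\le t_1).
$$
Put the derivatives on the kernel when $s<t/2$, and on $f(u^i)$ when $s>t/2$. Since $P_su_0\le1$, we obtain the same bounds for $u^{i+1}$ with $C+CA^2t_1$ in place of $A$. For $A$ large and then $t_1<1$ small, the bounds therefore hold for all $i$, and they pass to the limit. It remains to apply them to the datum $u(t-t_1)$ and to use \eqref{sand}.
\end{pf}

Duhamel's formula can thus be differentiated twice in $x$, and $u$ is a classical solution for $t\ge1$. Equations for derivatives of $u$ are understood in the mild sense.

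\begin{lemma}\label{lgain}
Let $w$ be bounded, with $\LL w\ge aw-F$ on $\RR^d\times[n,n+1]$ and $w(n)\ge0$. Assume that $|a(x,t)|\le C$ and that $F\ge0$ is bounded. Then, for every $T\ge1$,
$$
w(n+1)\ge\frac cT\,P_Tw(n)-C\int_n^{n+1}P_{n+1-s}F(s)\,ds .
$$
\end{lemma}

\begin{pf}
Over times at most $1$, the fundamental solution of $\LL-a$ is comparable to that of $\LL$. Moreover $\rho_1\ge c\rho_T/T$ by \eqref{K3}.
\end{pf}

We shall adapt $T$ to the quantity being estimated. This use of long jumps is in the spirit of the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

\section{Gradient decay for arbitrary data}

Each estimate of this section is propagated from time $n$ to time $n+1$, where $n\ge1$ is any real number. Lemma \ref{lshort} starts the induction.

\subsection{First derivatives}

Let $\omega_n=\sup|\nabla u(n)|/u(n)$. By Lemma \ref{lshort} and \eqref{K1}, there is $C_1$ with $\omega_n\le C_1$ and $|\nabla\rho_T|\le C_1T^{-1/\alpha}\rho_T$. We may assume $\omega_n>0$, for otherwise $u$ is constant in space from time $n$ on. For a unit vector $e$, the function $w=\omega_nu-\partial_eu$ is nonnegative at time $n$, and
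$$
\LL w=f'(u)w+\omega_n\big(f(u)-uf'(u)\big)\ge f'(u)w .
$$
Take $T=(2C_1/\omega_n)^\alpha$. Since $u(\cdot,n)\ge e^{-2C_1}u(x,n)$ on $B(x,T^{1/\alpha})$,
$$
P_Tw(n)\ge\tfrac12\omega_nP_Tu(n)\ge c\,\omega_nu(n).
$$
Lemmas \ref{lgain} and \ref{lshort} give $w(n+1)\ge c\,\omega_n^{1+\alpha}u(n+1)$. Hence $\omega_{n+1}\le\omega_n-c\,\omega_n^{1+\alpha}$, so that $\omega_{n+1}^{-\alpha}\ge\omega_n^{-\alpha}+c$. This proves the first bound in \eqref{grad}. It implies
\begin{equation}\label{loc}
u(y,t)\asymp u(x,t)\ \hbox{ if }|x-y|\le(2t)^{1/\alpha},\qquad P_Tu(t)\ge cu(t)\ \hbox{ if }T\le t .
\end{equation}
We shall also use the identity
$$
\LL(u^2)=2uf(u)-\Gamma,\qquad \Gamma(x,t)=c_{d,\alpha}\int\frac{(u(x,t)-u(y,t))^2}{|x-y|^p}dy .
$$
Split the integral at $|x-y|=t^{1/\alpha}$. Use the gradient bound inside, and $|x-y|^{-p}\le C\rho_t(x-y)/t$ outside. With \eqref{loc} and $u\le1$, this yields
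\begin{equation}\label{Gamma}
\Gamma(t)\le Ct^{-1}P_tu(t)\qquad(t\ge1).
\end{equation}

\subsection{A mean value inequality}

We claim that $P_nu(n)\le Mu(n)+Au(n)^2$ for suitable constants $A$ and $M\ge4$. Assume this at time $n$, and set
$$
v(t)=P_nu(t),\qquad w=Mu+Au^2-v\qquad(n\le t\le n+1).
$$
The function $\gamma(s)=f(s)/s$ is nonincreasing. Treating the cases $s'\ge s$ and $s'<s$ separately, we find
$$
f(s')-\gamma(s)s'=s'\big(\gamma(s')-\gamma(s)\big)\le s\big(\kappa-\gamma(s)\big)\le C_2s^2 .
$$
Therefore $\LL v=P_nf(u)\le\gamma(u)v+C_2u^2$, and
$$
\LL w\ge\gamma(u)w+Auf(u)-C_2u^2-A\Gamma .
$$
Fix $A=C_2/\gamma(1/2)$. Where $u\le1/2$ we have $Auf(u)\ge C_2u^2$. Where $u>1/2$ we have $w\ge1\ge u^2$. By \eqref{Gamma}, it follows that $\LL w\ge aw-Cv/n$ with $a=\gamma(u)-C_2{\bf 1}_{\{u>1/2\}}$. No constant here depends on $M$.

Now $P_{n+1-s}v(s)\le v(n+1)\le Cv(n)$, and
$$
P_nw(n)\ge Mv(n)-P_{2n}u(n)\ge(M-C)v(n).
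$$
For large $M$, Lemma \ref{lgain} with $T=n$ gives
$$
(Mu+Au^2)(n+1)\ge\Big(1+\frac{cM-C}n\Big)P_nu(n+1).
$$
Since $\rho_{n+1}\le(1+C/n)\rho_n$ by \eqref{K1}, the claim holds at time $n+1$ if $M$ is large enough.

This proves the first inequality in \eqref{harn}. Together with \eqref{loc} it shows that $u(t)\asymp P_tu(t)$, and the second inequality follows from \eqref{K3}. We also get $\Gamma\le Cu/t$.

\subsection{Second derivatives}

With new constants $M\ge A$, we claim that $|\partial_e^2u(n)|\le n^{-2/\alpha}(Mu+Au^2)(n)$ for all unit vectors $e$. Assume this at time $n$, and let $w=n^{-2/\alpha}(Mu+Au^2)\pm\partial_e^2u$ on $[n,n+1]$. The equation $\LL\partial_e^2u=f'(u)\partial_e^2u+f''(u)(\partial_eu)^2$ and the gradient bound give
$$
\LL w-f'(u)w\ge n^{-2/\alpha}\Big[A\big(f(u)-uf'(u)+uf(u)\big)-Cu^2-A\Gamma\Big].
$$
Because $f'(1)<0$, we have $f(s)-sf'(s)+sf(s)\ge cs^2$ on $[0,1]$. So we can fix $A$ such that $\LL w\ge f'(u)w-Cn^{-1-2/\alpha}u$.

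Take $T=\theta n$ with $\theta\in(0,1)$ and $n\ge1/\theta$. If $M$ is large in terms of $\theta$, then \eqref{K1} and \eqref{loc} give
$$
P_Tw(n)\ge\big(Mn^{-2/\alpha}-CT^{-2/\alpha}\big)P_Tu(n)\ge cMn^{-2/\alpha}u(n).
$$
By Lemma \ref{lgain},
$$
w(n+1)\ge(cM/\theta-C)\,n^{-1-2/\alpha}u(n+1),
$$
with $c,C$ independent of $\theta$ and $M$. Replacing $n^{-2/\alpha}$ by $(n+1)^{-2/\alpha}$ lowers $w$ by at most $(4M/\alpha)n^{-1-2/\alpha}u$. The induction thus closes if we choose first $\theta$ small and then $M$ large. For large $M$, the times $n\le1+1/\theta$ are covered by Lemma \ref{lshort}. The second bound in \eqref{grad} follows.

\section{The fractional Laplacian and the invasion time}

\begin{pf}[End of the proof of Theorem \ref{tgrad}]
In the integral defining $\Lambda^\alpha u$, the region $|x-y|\le t^{1/\alpha}$ contributes at most $Ct^{-2/\alpha}t^{(2-\alpha)/\alpha}u=Cu/t$, by Taylor's formula and \eqref{loc}. The rest contributes at most $C(u+P_tu)/t\le Cu/t$.
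\end{pf}

We have shown that
\begin{equation}\label{ode}
\partial_tu=f(u)+O(u/t)\qquad(t\ge1).
\end{equation}
Fix $h_0\in(0,1)$ with $f'<0$ on $[h_0,1]$. Then $f(h_0)<\kappa h_0$, so $V\ge c$ where $u\ge h_0$. Fix $T_0\ge1$ such that $\partial_tu\ge cu$ whenever $t\ge T_0$ and $u\le h_0$. The invasion time
$$
\tau(x)=\inf\{t\ge T_0:\ u(x,t)\ge h_0\}
$$
is finite, and $u(x,t)\ge h_0$ for all $t\ge\tau(x)$. From now on,
$$
z=e^{-\kappa t}u,\qquad b=\tfrac13\min(1,\alpha),\qquad \beta=b/p .
$$

\begin{lemma}\label{ltau}
We have $\tau=\sigma+O(\log(1+\sigma))$. For $1\le s\le t\le\tau(x)$,
\begin{equation}\label{back}
u(x,s)\le Ce^{-c(t-s)}u(x,t),\qquad \Big|\log\frac{z(x,t)}{z(x,s)}\Big|\le C+C\log\frac ts .
\end{equation}
For $1\le t\le\tau(x)$, write $\br y=1+t^{-1/\alpha}|y|$. Then, for all $\eta\in\RR^d$ and $0<s\le t$,
\begin{equation}\label{Vb}
u(\eta,s)+V(\eta,s)\le\omega(s)\br{\eta-x}^b,\qquad \omega(s):=Cu(x,t)^\beta(t/s)^{1/3}e^{-c(t-s)} .
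\end{equation}
\end{lemma}

\begin{pf}
The first bound in \eqref{back} follows from the choice of $T_0$, and from $|\partial_t\log u|\le C$ on $[1,T_0]$. It implies $\int_1^{\tau(x)}V(x,s)ds\le C$. The second bound follows because $\partial_s\log z=-V+O(1/s)$.

Take $s=1$ and $t=\tau(x)$ in that bound. As $u(x,1)\asymp P_1u_0(x)$ and $u(x,\tau(x))\asymp1$, we get $|\tau-\sigma|\le C\log(1+\tau)$. This gives the first assertion.

For $1\le s\le t$, \eqref{harn} and \eqref{back} give
$$
u(\eta,s)\le C(t/s)^{p/\alpha}\br{\eta-x}^pe^{-c(t-s)}u(x,t).
$$
This remains true for $s<1$, since then $u(s)\le Cs^{-d/\alpha}u(1)$ by \eqref{K3} and \eqref{sand}. Finally $u+V\le Cu^\beta$, and \eqref{Vb} follows.
\end{pf}

\section{The asymptotic formula}

The function $z$ solves $\LL z=-Vz$, so $z(x,t)=\int Q(x,t;y)u_0(y)dy$. A stable particle travels from $y$ to a distant point by one large jump, a principle familiar from branching processes \cite{Du,RSZ}. The time of this jump is nearly uniform in $[0,t]$, and the particle must still be alive when it occurs. This is the origin of the weight $\min(1,m/t)$. The proof below is analytic.

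We have $e^{-\kappa t}\rho_t(x-y)\le Q(x,t;y)\le\rho_t(x-y)$ and
\begin{equation}\label{duh}
Q(x,t;y)=\rho_t(x-y)-\int_0^t\!\!\int\rho_{t-s}(x-\eta)V(\eta,s)Q(\eta,s;y)\,d\eta\,ds .
\end{equation}
Set $S(y,s)=\int Q(\eta,s;y)d\eta$ and $m_t(y)=\int_0^tS(y,s)ds$. Then $m\ge1/\kappa$, and $m_t\ge c$ for $t\ge1$. Also $\partial_sS=-\int VQ\,d\eta$, whence
\begin{equation}\label{mt}
\frac{m_t(y)}t=1-\int_0^t\frac{t-s}t\int V(\eta,s)Q(\eta,s;y)\,d\eta\,ds .
\end{equation}

\subsection{Lifetimes}

\begin{lemma}\label{llife}
We have $|S(y,s)-{\bf 1}_{\{s<\tau(y)\}}|\le Ce^{-c|s-\tau(y)|}$. Consequently $|m-\tau|\le C$, estimate \eqref{msigma} holds, and for $t\ge1$
\begin{equation}\label{mm}
0\le\min(m,t)-m_t\le Ce^{-c|t-m|}\le\frac Ct\min(m,t).
\end{equation}
\end{lemma}

\begin{pf}
Let $\tau=\tau(y)$, and apply \eqref{Vb} with $(x,t)=(y,\tau)$. For $r\le\tau$ we have $\int\rho_r(\eta)\br\eta^bd\eta\le C$. So, for $s\le\tau$,
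$$
1-S(y,s)\le C\int_0^s\omega(r)dr\le Ce^{-c(\tau-s)} .
$$
Next, \eqref{harn} gives $u(\eta,\tau)\ge c\br{\eta-y}^{-p}$, and $u(\eta,s)\ge\min\{h_0,e^{c(s-\tau)}u(\eta,\tau)\}$ for $s\ge\tau$. For $s\ge\tau+C$, it follows that $V(\cdot,s)\ge c$ on a ball of center $y$ and radius $\tau^{1/\alpha}e^{c(s-\tau)}$. The mass of $\rho_s(\cdot-y)$ outside this ball is at most $C(s/\tau)e^{-c\alpha(s-\tau)}$. Hence $\partial_sS\le-cS+Ce^{-c(s-\tau)}$ with a smaller $c$, which proves the estimate on $S$.

The other assertions follow by integration in $s$, by Lemma \ref{ltau}, and from the inequality $t/\min(m,t)\le1+\kappa|t-m|$.
\end{pf}

\begin{lemma}\label{lfar}
If $t\ge2$, $t/2\le s\le t$ and $|\eta-y|\ge\frac12t^{4/b}t^{1/\alpha}$, then
$$
Q(\eta,s;y)\le C\,\frac{m_t(y)}t\,\rho_t(\eta-y).
$$
\end{lemma}

\begin{pf}
Note that $t|\eta-y|^{-\alpha}\le Ct^{-12}$. Let $B=B(y,|\eta-y|/t)$. For $y'\in B$ and $0<r<s$, \eqref{K2} gives
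$$
\rho_{s-r}(\eta-y')=\frac{s-r}s\rho_s(\eta-y)\big(1+O(1/t)\big).
$$
The mass of $Q(\cdot,r;y)$ outside $B$ is $O(t^{-10})$. Write \eqref{duh} for $Q(\eta,s;y)$ and restrict the space integral to $B$; this increases the right side. By \eqref{mt},
$$
Q(\eta,s;y)\le\rho_s(\eta-y)\big(m_s(y)/s+C/t\big).
$$
We conclude because $c\le m_s\le m_t$.
\end{pf}

\subsection{Ahead of the front}

Put $\mu=m_t/t$ and $W^*(t)=P_t[u_0\mu]$. By \eqref{mm} and $\mu\ge c/t$,
\begin{equation}\label{WW}
W^*=W\big(1+O(1/t)\big),\qquad P_tu_0\le CtW^*\le CtW .
\end{equation}

\begin{proposition}\label{pahead}
There is $T_1=T_1(d,\alpha,f)$ such that, for $T_1\le t\le\tau(x)$,
$$
\Psi(u(x,t))=e^{\kappa t}W^*(x,t)\Big(1+O\Big(\frac{u(x,t)^\beta}t\Big)\Big).
$$
\end{proposition}

\begin{pf}
We take $T_1\ge2T_0$ and use the notation of \eqref{Vb}. Set $\e=u(x,t)^\beta$, $R=t^{1/\alpha}$ and $G=Vz$. Observe that
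\begin{equation}\label{om}
t\int_0^{t/2}\omega(s)ds+\omega(t/2)+\int_{t/2}^t\frac{1+t-s}t\,\omega(s)ds\le\frac{C\e}t .
\end{equation}
Integrate \eqref{duh} against $u_0(y)dy$ and \eqref{mt} against $\rho_t(x-y)u_0(y)dy$, and subtract. We obtain the identity
\begin{equation}\label{id}
z(x,t)-W^*(x,t)=\int_0^t\frac{t-s}tE(s)\,ds-\int_0^t\big(J_s*G(s)\big)(x)\,ds=:I_1-I_2,
\end{equation}
where $J_s=\rho_{t-s}-\frac{t-s}t\rho_t$ and
$$
E(s)=\iint\big[\rho_t(x-y)-\rho_t(x-\eta)\big]V(\eta,s)Q(\eta,s;y)u_0(y)\,d\eta\,dy .
$$

\noindent\emph{The term $I_1$.} Fix $y$, and let
$$
\Delta(\eta)=|\rho_t(x-y)-\rho_t(x-\eta)|\br{\eta-x}^b,\qquad B=B\big(y,\tfrac12R\br{x-y}\big).
$$
On $B$ we have $\br{x-\eta}\asymp\br{x-y}$, and \eqref{K1} gives
$$
\Delta(\eta)\le C\rho_t(x-y)\frac{|\eta-y|}{R\br{x-y}}\br{x-y}^b\le C\rho_t(x-y)\br{x-y}^{-b}\br{\eta-y}^{2b}.
$$
Outside $B$ we have $\br{\eta-x}\le C\br{\eta-y}$ and $\rho_s(\eta-y)\le C\rho_t(\eta-y)\le C\rho_t(x-y)$. Since $2b<\alpha$, it follows that
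\begin{equation}\label{two}
\int_B\Delta\,\rho_s(\eta-y)d\eta\le\frac{C\rho_t(x-y)}{\br{x-y}^{b}},\qquad
\int_{B^c}\Delta\,\rho_t(\eta-y)d\eta\le C\rho_t(x-y).
\end{equation}
Thus $\int\Delta\,Q(\eta,s;y)d\eta\le C\rho_t(x-y)$ for all $s\le t$. By \eqref{Vb} and \eqref{WW}, this gives $|E(s)|\le Ct\,\omega(s)W^*(x,t)$.

For $s\ge t/2$ we claim the better bound
$$
\int\Delta\,Q(\eta,s;y)d\eta\le C\mu(y)\rho_t(x-y).
$$
If $\br{x-y}\ge t^{4/b}$, it follows from \eqref{two}, using $\mu\ge c/t$ on $B$ and Lemma \ref{lfar} outside $B$. If $\br{x-y}<t^{4/b}$, then \eqref{Vb} gives $1-S(y,t/2)\le Ct^4\int_0^{t/2}\omega\le1/2$ when $T_1$ is large. In that case $\mu(y)\ge1/4$, and the claim holds again. Hence $|E(s)|\le C\omega(s)W^*(x,t)$ for $s\ge t/2$. By \eqref{om},
$$
|I_1|\le C\e\,W^*(x,t)/t .
$$

\noindent\emph{The term $I_2$.} The kernel $J_s$ is even and has integral $s/t$. By \eqref{K1} and \eqref{K2}, $|J_s(y)|\le C(t-s)|y|^{-p}$ for all $y$, and
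\begin{equation}\label{J}
|J_s(y)|\le C\,\frac{t-s}t\,\rho_t(y)\br y^{-\alpha}\qquad\hbox{if }|y|\ge R\ \hbox{ or }\ s\le t/2 .
\end{equation}
For $s\le t/2$, \eqref{J}, \eqref{Vb} and the inequality $z(s)\le P_su_0$ give
$$
|(J_s*G(s))(x)|\le C\omega(s)P_{t+s}u_0(x)\le Ct\,\omega(s)W^*(x,t).
$$
Let now $s\ge t/2$. By \eqref{harn}, \eqref{loc} and \eqref{back}, we have $P_tz(x,s)\asymp z(x,s)\asymp z(x,t)$. Since $G=e^{-\kappa s}(\kappa u-f(u))$, \eqref{grad} and \eqref{Vb} give
$$
|\nabla^2G|\le CR^{-2}uz\le CR^{-2}\omega(s)z(x,t)\qquad\hbox{on }B(x,R).
$$
Write
$$
(J_s*G(s))(x)=\frac stG(x,s)+\int J_s(y)\big[G(x+y,s)-G(x,s)\big]dy .
$$
For $|y|\le R$ use Taylor's formula, whose linear term integrates to zero. For $|y|>R$ use \eqref{J} and \eqref{Vb}. The result is
$$
|(J_s*G(s))(x)-G(x,s)|\le C\,\frac{t-s}t\,\omega(s)z(x,t).
$$
By \eqref{om}, identity \eqref{id} now reads
\begin{equation}\label{volt}
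z(x,t)+\int_{t/2}^tG(x,s)ds=W^*(x,t)+O\Big(\frac\e t(W^*+z)(x,t)\Big).
\end{equation}

\noindent\emph{Conclusion.} Let $Z(s)=e^{-\kappa s}\Psi(u(x,s))\ge z(x,s)$. On $[t/2,t]$ we have $u(x,s)\le h_0$, and
$$
\partial_s(Z-z)=G-e^{-\kappa s}(\Psi'(u)-1)\Lambda^\alpha u=G+O\big(\omega(s)z(x,t)/t\big).
$$
At $s=t/2$ we have $Z-z=O(\omega(t/2)z(x,t))$. The left side of \eqref{volt} is therefore $Z(t)+O(\e z(x,t)/t)$. So $|Z-W^*|\le C\e(Z+W^*)/t$ at $(x,t)$, which is the assertion when $T_1$ is large.
\end{pf}

\subsection{Behind the front}

\begin{pf}[Proof of Theorem \ref{tform}]
Only \eqref{form} remains. Let $\tilde u=\Phi(e^{\kappa t}W)$. By \eqref{K1}, $|\partial_tW|\le CW/t$ almost everywhere, so
$$
\partial_t\tilde u=f(\tilde u)\big(1+O(1/t)\big).
$$
Enlarge $T_1$ so that $\partial_t\tilde u\ge f(\tilde u)/2$ for $t\ge T_1$. For $1\le t\le T_1$, both $u$ and $\tilde u$ are comparable to $P_1u_0$, so \eqref{form} holds. For $T_1\le t\le\tau(x)$, it follows from Proposition \ref{pahead}, \eqref{WW} and $a\Phi'(a)\le\Phi(a)$.

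Let $t_1=\max(T_1,\tau(x))$. At $(x,t_1)$ we know that $|u-\tilde u|\le C/t_1$ and $\tilde u\ge c$. Hence both functions lie in $[h_0,1]$ from some time $t_2\le t_1+C$ on. By \eqref{ode}, the function $D=|u-\tilde u|(x,\cdot)$ satisfies $D'\le\kappa D+C/t$ on $[t_1,t_2]$, and $D'\le-cD+C/t$ afterwards. Thus $D\le C/t$ for $t\ge t_1$. Since $u,\tilde u\ge c$ there, \eqref{form} follows.
\end{pf}

\noindent\textbf{Remark 1.} Let $W^\sigma=P_t[u_0\min(1,\sigma/t)]$. If $u_0\to0$ at infinity, then, uniformly in $x$ as $t\to\infty$,
$$
W=(1+o(1))\big(W^\sigma+a\rho_t/t\big).
$$
Here $a=\int u_0(m-\sigma)$ if $\int u_0\sigma<\infty$, and $a=0$ otherwise. Indeed, $\sigma\to\infty$ at infinity. Given $\e>0$, \eqref{msigma} therefore gives $|\sigma/m-1|\le\e$ outside any sufficiently large ball $B$. On $B$, the functions $m$ and $\sigma$ are bounded, and $\rho_t(x-y)/\rho_t(x)\to1$ uniformly for $x\in\RR^d$ and $y\in B$. Hence
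$$
W-W^\sigma=\frac{\rho_t}t\Big(\int_Bu_0(m-\sigma)+o(1)\Big)+O(\e W),\qquad
\liminf_{t\to\infty}\,\inf_x\frac{tW}{\rho_t}\ge\int u_0m .
$$
Since $m\asymp\sigma$, the claim follows in both cases.

\medskip
\noindent\textbf{Remark 2.} Take $u_0\equiv\e$ small. Then $u=\Phi(e^{\kappa t}\Psi(\e))$, and $m=\kappa^{-1}\log(1/\e)+O(1)$ by Lemma \ref{llife}. At $t=m+1$ we have $e^{\kappa t}\e\asymp1$ and $W=\e(1-1/t)$, whereas $\Psi(\e)=\e+O(\e^2)$. So the error in \eqref{form} is of exact order $1/t$. Next take $u_0=\e{\bf 1}_{B(0,1)}$ and let $\e\to0$. Then $u/\e\to e^{\kappa t}P_t{\bf 1}_{B(0,1)}$, and the scaling of $\rho_t$ shows that no power in \eqref{grad} can be improved uniformly in the datum.

\section{The criterion for asymptotic symmetrization}

Constants may now depend on $u_0$ and $h$, and $\delta>0$ may decrease from line to line. Asymptotic statements refer to $|x|\to\infty$. For $q>0$ let
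$$
t_q(x)=\lambda^{-1}\log(|x|/q).
$$

\begin{lemma}\label{lcross}
The level $h$ symmetrizes with $q_h=q$ if and only if $u(x,t_q(x))\to h$. It does so exponentially if and only if $u(x,t_q(x))=h+O(|x|^{-\delta})$. In either case,
\begin{equation}\label{B}
\limsup_{|x|\to\infty}R_x^{-d}\int_{B(x,R_x)}v_0<\infty .
\end{equation}
\end{lemma}

\begin{pf}
If \eqref{sym} holds, $u(x,\cdot)$ takes the value $h$ at a time $t_q(x)+o(1)$, or $t_q(x)+O(|x|^{-\delta})$ in the exponential case. Since $|\partial_tu|\le C$, the direct implications follow.

Conversely, \eqref{ode} shows that, after a time independent of $x$, we have $\partial_tu\ge c$ whenever $u$ is close to $h$. From then on $u(x,\cdot)$ crosses $h$ at most once, and upwards. For large $|x|$ it does so at a time $t_q(x)+O(|u(x,t_q(x))-h|)$. Moreover $u\to1$ locally uniformly, by \eqref{form}. This gives \eqref{sym} with the required rate.

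To prove \eqref{B}, let $t=t_q(x)$. Since $u(x,t)\to h<1$, \eqref{form} gives $W(x,t)\le Ce^{-\kappa t}\le C|x|^{-p}$. For $y\in B(x,R_x)$, \eqref{K3} and \eqref{WW} yield
$$
P_1u_0(y)\le Ct^{d/\alpha}P_tu_0(x)\le Ct^{1+d/\alpha}e^{-\kappa t}.
$$
So $m(y)\ge t/2$ by \eqref{msigma}. Therefore $W(x,t)\ge cR_x^{-d}\int_{B(x,R_x)}u_0$, and \eqref{B} follows.
\end{pf}

\subsection{Behavior of $u$ at times of order $\log|x|$}

Assume \eqref{B} throughout this subsection. Then
\begin{equation}\label{unit}
\int_{B(y,1)}v_0\le C\big(\log(2+|y|)\big)^{d/\alpha}\qquad(y\in\RR^d).
\end{equation}
Hence $u_0$ is integrable. For large $|y|$ we obtain, using also \eqref{msigma},
\begin{equation}\label{mlog}
c\le|y|^pP_1u_0(y)\le C(\log|y|)^{d/\alpha},\qquad m(y)=\big(\lambda^{-1}+o(1)\big)\log|y| .
\end{equation}
By Fubini's theorem the number $k$ in \eqref{qh} equals $c_{d,\alpha}\int u_0m$, so it is finite and positive.

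Use \eqref{B} where $|y-x|\le|x|^{1/2}$, and \eqref{unit} elsewhere. For $s\asymp\log|x|$ and $r\ge1$ this gives
\begin{equation}\label{tail}
P_sv_0(x)\le C,\qquad \int_{|y-x|\ge rR_x}\rho_s(x-y)v_0(y)dy\le Cr^{-\alpha}+C|x|^{-\delta}.
\end{equation}
In particular $|\partial_sP_sv_0(x)|\le C/s$ for such $s$, by \eqref{K1}.

\begin{lemma}\label{lamp}
If $t=\lambda^{-1}\log|x|+O(1)$, then
\begin{equation}\label{ampa}
|x|^pe^{-\kappa t}\Psi(u(x,t))=k+P_tv_0(x)+o(1).
\end{equation}
If $t=\theta\lambda^{-1}\log|x|+O(1)$ with $\theta\in(1/2,1)$ fixed, then
\begin{equation}\label{ampb}
|x|^pz(x,t)=k+P_tv_0(x)+O(|x|^{-\delta}).
\end{equation}
\end{lemma}

\begin{pf}
We split $|x|^pW^*(x,t)=|x|^p\int t^{-1}\rho_t(x-y)m_t(y)u_0(y)dy$ into three parts.

Where $|y|\le|x|^{1/2}$, \eqref{mlog} and \eqref{mm} give $m_t=m+O(|x|^{-\delta})$. Also $|x|^pt^{-1}\rho_t(x-y)=c_{d,\alpha}+O(|x|^{-\delta})$ by \eqref{K2}. In view of \eqref{unit}, this part equals $k+O(|x|^{-\delta})$.

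Where $|y-x|\le|x|^{1/2}$, we have $|x|^pu_0=(1+O(|x|^{-1/2}))v_0$. By \eqref{mlog} and \eqref{mm}, $m_t/t$ equals $1+o(1)$ in the first case and $1+O(|x|^{-\delta})$ in the second. By \eqref{tail}, this part equals $P_tv_0(x)$ up to the corresponding error.

In the remaining region the integrand is at most $Ct(|y|^{-p}+|x-y|^{-p})v_0(y)$. Its integral there is $O(|x|^{-\delta})$ by \eqref{unit}.

In the first case $e^{\kappa t}W^*$ is therefore bounded, and \eqref{ampa} follows from \eqref{form} and \eqref{WW}. In the second case $\tau(x)-t\ge c\log|x|$, so $u(x,t)=O(|x|^{-\delta})$ by \eqref{back}. Proposition \ref{pahead} then gives \eqref{ampb}.
\end{pf}

The next lemma carries the precision of \eqref{ampb} up to the front.

\begin{lemma}\label{llin}
Fix $\ell\ge0$, $h\in(0,1)$ and $\theta\in(1/2,1)$. Set $w_0=v_0-\ell$, $q^p=(k+\ell)/\Psi(h)$, $t=t_q(x)$, and
$$
N(x)=\sup\big\{|P_{\theta t}w_0(y)|:\ |y-x|\le|x|^{1/2}\big\}.
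$$
Then
$$
u(x,t)=h+\frac{f(h)}{\kappa(k+\ell)}P_tw_0(x)+O\big(N(x)^2+|x|^{-\delta}\big).
$$
\end{lemma}

\begin{pf}
Keep $x$ fixed. The function $U(s)=\Phi((k+\ell)e^{\kappa s}|x|^{-p})$ solves $\dot U=f(U)$, and $U(t)=h$. For $\theta t\le s\le t$ let
$$
D(y,s)=|x|^pe^{-\kappa s}\big(u(y,s)-U(s)\big).
$$
By \eqref{ampb},
\begin{equation}\label{Dinit}
D(y,\theta t)=P_{\theta t}w_0(y)+O(|x|^{-\delta})\qquad\hbox{for }|y-x|\le|x|^{1/2}.
\end{equation}

We first check that distant points are negligible, in the sense that
\begin{equation}\label{Dfar}
\int_{|y-x|\ge\frac12|x|^{1/2}}\frac{|D(y,s)|+|P_sw_0(y)|}{|x-y|^p}\,dy=O(|x|^{-\delta})\qquad(\theta t\le s\le t).
\end{equation}
We have $|D|\le|x|^pz+C$, $z(s)\le P_su_0$ and $\rho_s\le Cs\rho_1$. By \eqref{unit}, $|P_sw_0(y)|$ is bounded by a power of $\log(|x|+|y|)$. By \eqref{mlog}, so is $|x|^pz(y,s)$ when $|y|\ge|x|/2$. What remains is the contribution of $|x|^pz$ on $\{|y|\le|x|/2\}$, which is at most
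$$
C\int z(y,s)dy=C\int u_0(y)S(y,s)dy .
$$
For $|y|\le|x|^{1/2}$, Lemma \ref{llife} and \eqref{mlog} give $S(y,s)=O(|x|^{-\delta})$. The mass of $u_0$ outside this ball is $O(|x|^{-\delta})$. This proves \eqref{Dfar}.

Since $f'\le\kappa$, we have $|D(s)|\le P_{s-\theta t}|D(\theta t)|$. Also $\rho_r(y)\le Ct|y|^{-p}$ for $r\le t$. So \eqref{Dinit} and \eqref{Dfar} imply
\begin{equation}\label{Dnear}
|D(y,s)|\le N(x)+C|x|^{-\delta}\qquad\hbox{for }|y-x|\le\tfrac12|x|^{1/2},
\end{equation}
as well as $P_{t-\theta t}D(x,\theta t)=P_tw_0(x)+O(|x|^{-\delta})$. Taylor's formula gives
$$
\LL D=(f'(U)-\kappa)D+O\big(\min\{|D|,\ e^{-\kappa(t-s)}D^2\}\big).
$$
The coefficient $f'(U)-\kappa$ is nonpositive and independent of $y$. Apply Duhamel's formula, and bound the source by \eqref{Dnear} near $x$ and by \eqref{Dfar} elsewhere. We find
$$
D(x,t)=\frac{e^{-\kappa t}f(U(t))}{e^{-\kappa\theta t}f(U(\theta t))}\,P_tw_0(x)+O\big(N(x)^2+|x|^{-\delta}\big).
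$$
The quotient equals $q^pf(h)/(\kappa(k+\ell))+O(|x|^{-\delta})$, and $D(x,t)=q^p(u(x,t)-h)$.
\end{pf}

\subsection{Convergence of the level sets}

\begin{pf}[Proof of Theorem \ref{tmain}(i)]
Each of the three properties implies \eqref{B}, so we may assume it. By Lemma \ref{lcross} and \eqref{ampa}, the level $h$ symmetrizes with $q_h=q$ if and only if
\begin{equation}\label{C3}
H(x):=P_{\lambda^{-1}\log|x|}\,v_0(x)\longrightarrow\ell,
\end{equation}
where $\ell=q^p\Psi(h)-k$. The existence of this limit does not involve $h$, and its value gives \eqref{qh}. It remains to show that \eqref{C3} and \eqref{C1} are equivalent.

Let $|x_n|\to\infty$. By \eqref{B}, the measures $v_0(x_n+R_{x_n}\eta)d\eta$ converge vaguely, along a subsequence, to a measure $\nu$ with $\sup_\eta\nu(B(\eta,1))<\infty$. For fixed $\eta$, the points $y_n=x_n+R_{x_n}\eta$ satisfy $R_{y_n}/R_{x_n}\to1$. Scaling and \eqref{tail} then give $H(y_n)\to\rho_{1/\lambda}*\nu(\eta)$. So if every such limit $\nu$ equals $\ell\,d\eta$, both \eqref{C1} and \eqref{C3} hold.

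Conversely, \eqref{C1} gives $\nu(B)=\ell|B|$ for every ball with $\nu(\partial B)=0$, and hence $\nu=\ell\,d\eta$. If instead \eqref{C3} holds, then $\rho_{1/\lambda}*\nu\equiv\ell$. For $\psi\in C_c(\RR^d)$, the bounded function $g=\psi*(\nu-\ell\,d\eta)$ then satisfies $\rho_{1/\lambda}*g=0$. The Fourier transform of $\rho_{1/\lambda}$ has no zero, so by Wiener's theorem \cite[Chapter 9]{Ru} its translates span a dense subspace of $L^1$. Thus $g=0$, and again $\nu=\ell\,d\eta$.
\end{pf}

\subsection{The exponential rate}

\begin{pf}[Proof of Theorem \ref{tmain}(ii)]
\emph{Sufficiency.} Assume \eqref{C2} and let $w_0=v_0-\ell$. If $\psi$ is a Schwartz function and $\hat\psi$ is supported close enough to $0$, then $\psi=\psi_1*\varphi$ for some Schwartz function $\psi_1$. Therefore $\psi*w_0=O((1+|x|)^{-\delta})$. Taking such a $\psi$ with $\psi\ge0$ and $\psi(0)>0$, we see that $\sup_y\int_{B(y,1)}v_0<\infty$. In particular \eqref{B} holds.

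Next take $\psi=\chi_r$ with $r$ small, and write
$$
P_sw_0=P_s(\chi_r*w_0)+(\rho_s-\chi_r*\rho_s)*w_0 .
$$
For $s\asymp\log|y|$, both terms are $O(|y|^{-\delta})$ at the point $y$: the first by \eqref{K1}, the second by Lemma \ref{lfreq}. Lemmas \ref{llin} and \ref{lcross} now show that every level symmetrizes exponentially.

\medskip
\noindent\emph{Necessity.} Suppose that the level $h$ symmetrizes exponentially, with $q_h=q$. By part (i) and its proof, \eqref{B} and \eqref{C3} hold with $q^p=(k+\ell)/\Psi(h)$. Setting $w_0=v_0-\ell$, we thus have
$$
\Omega(R):=\sup_{|y|\ge R}|P_{t_q(y)}w_0(y)|\longrightarrow0\qquad\hbox{as }R\to\infty.
$$
We shall show that $\Omega$ decays like a power.

Fix $x$ large and let $t=t_q(x)$. Let $0\le\zeta\le1$ be equal to $1$ on $B(x,|x|^{1/2})$ and to $0$ outside $B(x,2|x|^{1/2})$, with Lipschitz constant $|x|^{-1/2}$. Put $g=\zeta w_0$. We have $|\zeta(y)-\zeta(y')|\le|x|^{-b/2}|y-y'|^b$, and the left side vanishes unless $|y'|\le2|x|+|y-y'|$. So \eqref{unit} and $\rho_s\le Cs\rho_1$ give
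\begin{equation}\label{comm}
\|P_sg-\zeta P_sw_0\|_\infty=O(|x|^{-\delta})\qquad(t/2\le s\le t).
\end{equation}
On the support of $\zeta$ we have $t_q(y)=t+O(|x|^{-1/2})$. With \eqref{tail}, we deduce that
\begin{equation}\label{geps}
\|P_{t/2}g\|_\infty\le C,\qquad \|P_tg\|_\infty\le\e:=\Omega(|x|/2)+C|x|^{-\delta}<1 .
\end{equation}
Let $3/4\le\theta<1$. Apply the first inequality of Lemma \ref{lfreq} to $P_{\theta t}g$, and the second to $P_{t/2}g$. For every $r>0$ we get
$$
\|P_{\theta t}g\|_\infty\le C\e\,e^{C_3(1-\theta)r^\alpha t}+Ce^{-r^\alpha t/8},
$$
where $C_3$ depends only on $d$ and $\alpha$. Fix $\theta$ with $8C_3(1-\theta)\le1/3$, and choose $r$ so that $e^{-r^\alpha t/8}=\e$. By \eqref{comm}, this gives $N(x)\le C\e^{2/3}+C|x|^{-\delta}$.

By Lemma \ref{lcross}, $u(x,t)=h+O(|x|^{-\delta})$. Lemma \ref{llin} therefore yields $|P_tw_0(x)|\le C\e^{4/3}+C|x|^{-\delta}$. Taking the supremum over $|x|\ge R$, we find for large $R$
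$$
\Omega(R)\le C\,\Omega(R/2)^{4/3}+CR^{-\delta}\le\tfrac12\Omega(R/2)+CR^{-\delta}.
$$
Iteration gives $\Omega(R)=O(R^{-\delta})$ with a smaller $\delta$.

Returning to \eqref{geps}, we now have $\|P_tg\|_\infty=O(|x|^{-\delta})$. Fix $r>0$ so small that $C_3r^\alpha/\lambda\le\delta/2$. Lemma \ref{lfreq} gives $\chi_r*g(x)=O(|x|^{-\delta/2})$. The function $w_0-g$ grows polynomially and vanishes on $B(x,|x|^{1/2})$, so $\chi_r*(w_0-g)(x)=O(|x|^{-1})$. Hence \eqref{C2} holds with $\varphi=\chi_r$.
\end{pf}

\end{document}
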